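\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CX}{{\mathcal X}}

\begin{document}

\title[Genus bounds on complete intersection surfaces]
{On a Conjecture of Xi Chen on Curves in Complete Intersection Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}

\subsection{Introduction}

A projective variety is algebraically hyperbolic if its curves satisfy
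$2g(C)-2\ge \epsilon\deg C$ for some fixed $\epsilon>0$, where $g(C)$
is the geometric genus. For a log pair $(S,D)$, X. Chen \cite{Ch} adds
to the left side the number $i(C,D)$ of points of the normalization of
$C$ lying over $D$. This paper is about the size of $\epsilon$ on
complete intersections.

Let $S\subset\BP^{n+2}$ be a very general complete intersection surface
of type $(d_1,\dots,d_n)$, where $2\le d_1\le\dots\le d_n$. Put
\[
d=\sum_{j=1}^n d_j,\qquad e=\prod_{j=1}^n d_j=\deg S,
\]
so that $K_S=\CO_S(d-n-3)$. By theorems of H. Clemens \cite{Cl} and
L. Ein \cite{E}, the {\it excess\/}
\begin{equation}\label{excess}
E(C)=2g(C)-2-(d-n-4)\deg C
\end{equation}
is nonnegative for every curve $C\subset S$. G. Xu \cite{X} showed that
it is positive on surfaces of general type in $\BP^3$, and L. Chiantini,
A. Lopez and Z. Ran \cite{CLR} obtained $E(C)\ge2$ in any codimension.
Chen predicted a lower bound which is multiplicative in the degrees
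\cite[Sec. 1.3]{Ch}.

\begin{conj}[Chen]\label{conj}
If $d\ge n+4$, then $E(C)\ge \frac23 d_1d_2\cdots d_n$ for every curve
$C\subset S$.
\end{conj}

For $n=1$, I. Coskun and E. Riedl \cite{CR} proved
$E(C)\ge(\deg C)/d$. Their bound gives $\epsilon=1/5$ for the quintic.
For the types $(2,2,3)$ and $(2,2,2,2)$, Chen had found $\epsilon=1/6$
and $\epsilon=1/4$.

Much has been learned recently about arbitrary surfaces of log general
type. B. Guo, L. Hou and S.-Y. Xie \cite{GHX1} prove the
Green--Griffiths--Lang conjecture for them, using a geometric inequality
of OpenAI. In \cite[Theorem 1.3]{GHX2} they show that, for each
$\theta>0$,
\begin{equation}\label{vojta}
2g(C)-2+i(C,D)\ge (K_S+D)C-\theta\deg C
\end{equation}
for all but finitely many curves of genus at most one. We will prove
\eqref{vojta} with $\theta=1/2$ on very general complete intersections,
in every genus and with no exceptional curves. We then deduce
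Conjecture \ref{conj}, and find its optimal form when the $d_j$ are
large.

\subsection{Curves on log surfaces}

\begin{thm}\label{t1}
Suppose that $d\ge n+3$ and let $D$ be a hyperplane section of $S$. If
the pair $(S,D)$ is very general, then
\begin{equation}\label{t1:e}
2g(C)-2+i(C,D)\ge (K_S+D)C-\tfrac12\deg C
\end{equation}
for every curve $C\subset S$ other than $D$.
\end{thm}

When $d=n+3$ we obtain the K3 surfaces of genus $3$, $4$ and $5$. Chen
proved that $(S,D)$ is algebraically hyperbolic in genus $5$, with
$\epsilon=1/4$. He expected hyperbolicity in genus $3$ and $4$ as well.

\begin{cor}\label{c1}
Let $(S,D)$ be a very general pair consisting of a K3 surface of genus
$3$, $4$ or $5$ and a curve in its primitive class. Then
$2g(C)-2+i(C,D)\ge\frac12\,C\cdot D$ for every curve $C\ne D$.
\end{cor}

A rational plane section of a quartic surface gives equality. So the
number $1/2$ in Theorem \ref{t1} cannot be lowered for all types at
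once.

\subsection{Curves on projective surfaces}

Given $C\subset S$, we may choose $D$ very general and transverse to
$C$. Then $i(C,D)=C\cdot D$, and Theorem \ref{t1} becomes the following.

\begin{cor}\label{c2}
If $d\ge n+3$, then $E(C)\ge\frac12\deg C$ for every curve $C\subset S$.
In particular, we may take $\epsilon=1/2$ for the five types with
$d=n+4$, namely $(5)$, $(2,4)$, $(3,3)$, $(2,2,3)$ and $(2,2,2,2)$.
\end{cor}

\begin{thm}\label{t2}
Suppose that $d\ge n+4$. Then every curve $C\subset S$ satisfies
\[
E(C)\ge d_1d_2\cdots d_n,
\]
except for the plane sections of genus $3$ of a quintic surface, which
have $E(C)=4$. Hence Conjecture \ref{conj} is true.
\end{thm}

\begin{thm}\label{t3}
Suppose that $d_1\ge\binom{n+5}{3}$. Then every curve $C\subset S$
satisfies
\begin{equation}\label{t3:e}
E(C)\ge 2d_1d_2\cdots d_n-2n-4 .
\end{equation}
Equality holds if and only if $C$ is a hyperplane section with
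$p_a(C)-g(C)=n+2$, and such sections exist.
\end{thm}

The proof of Theorem \ref{t1} begins with known ideas. Following
Clemens, Ein and C. Voisin \cite{V}, we move $C$ with $S$ and map the
vertical tangent bundle of the universal surface to the normal bundle of
$C$. Either this map yields \eqref{t1:e} at once, or it attaches a line
to each point of $C$. Such lines were introduced by Clemens and Ran
\cite{ClR}, and Coskun and Riedl obtained their bound from the degree of
the scroll that they sweep out. A similar alternative is used for log
pairs by Chen, Riedl and W. Yeong \cite{CRY}.

The new step is Proposition \ref{key}. Besides the degree of the scroll,
we keep the degree of a symmetric tensor supported on its rulings, and
we measure both against the minimal section of the scroll. The degrees
$d_j$ then cancel. What is left is the order of contact of the rulings
with $S$ along that section, which is at most four.

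\subsection{Some questions}

Our results fall short of the inequality suggested by Vojta's
conjecture, and we do not know the answer to the following.

\begin{question}
Let $(S,D)$ be as in Theorem \ref{t1} and let $\theta>0$. Does
\eqref{vojta} hold for all curves of sufficiently large degree,
whatever their genus?
\end{question}

For every type with $d\ge n+4$, our proof gives \eqref{t3:e} unless $C$
is cut out on $S$ by a quadric or a cubic.

\begin{question}
Does \eqref{t3:e} hold whenever $d\ge n+4$?
\end{question}

\subsection{Conventions}

\begin{enumerate}
\item The ground field is $\BC$. Curves on $S$ are reduced and
irreducible. A very general point is one outside a countable union of
proper closed subvarieties.
\item We write $\BP=\BP^{n+2}$ for the space of lines in $V=\BC^{n+3}$,
and use the same letter for a point and a vector representing it. We put
$R_q=\Sym^qV^*$. An element $v_1\cdots v_q\in\Sym^qV$ acts on $R_q$ as
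$\partial_{v_1}\cdots\partial_{v_q}$.
\end{enumerate}

\section{Proof of Theorem \ref{t1}}

\subsection{A deformation lemma}

Put $d_0=1$ and $T=\bigoplus_{j=0}^nR_{d_j}$. A point
$F=(F_0,\dots,F_n)$ of $T$ defines $S=\{F_1=\dots=F_n=0\}$ and
$D=S\cap\{F_0=0\}$. Let $\CD\subset\CX\subset\BP\times T$ be the
universal pair. The group $G=SL(V)\times(\BC^*)^{n+1}$ acts on it, the
second factor by scaling the $F_j$. Note that the action of $GL(V)$ on
$\BP\times T$ is by transformations coming from $G$.

A general $S$ contains no line. Indeed, containing a given line imposes
$d+n$ conditions on $F$, and the lines in $\BP$ depend on $2n+2<d+n$
parameters.

\begin{lem}\label{spread}
Let $F$ be very general and let $C\ne D$ be a curve on $S$. There is a
$G$-invariant prime divisor $\CC\ne\CD$ of $\CX$, dominating $T$, such
that all components of a general fiber of $\CC\to T$ have the same
invariants $\deg$, $g$ and $i$ as $C$.
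\end{lem}

\begin{proof}
For each value of the three invariants, the points of $T$ over which
such a curve exists form a constructible set. The set containing our
very general $F$ is dense.

A smooth $S$ spans $\BP$ and has no vector fields, so general points of
$T$ have finite stabilizers in $G$. Take a general slice transverse to
the orbits and make a generically finite base change. We get an
irreducible variety $B\to T$ carrying a family of curves with the given
invariants, such that $G\times B\to T$ is dominant and generically
finite. Let $\CC$ be the closure of the union of the $G$-translates of
these curves.
\end{proof}

We may now assume that $C$ is a component of a general fiber of $\CC$.
Thus a general point $x\in C$ gives a general point $(x,F)\in\CC$. Let
$f:\Gamma\to C$ be the normalization and put $h=\deg C$.

Let $N$ be the line bundle on $\Gamma$ obtained by dividing
$f^*T_\CX(-\log\CD)$ by the subbundle whose general fiber is the tangent
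space of $\CC$. Over a neighborhood of $F$, a resolution of $\CC$ is
smooth over $T$, and the reduced preimage of $\CD$ in it is \'etale over
$T$. So its log tangent bundle maps onto the tangent bundle of $T$. It
follows that $N$ is also the quotient of $f^*T_S(-\log D)$ by the
saturation of the log tangent bundle of $\Gamma$. Hence
\[
\deg N\le 2g(C)-2+i(C,D)-(K_S+D)C,
\]
and it suffices to prove
\begin{equation}\label{goal}
\deg N\ge -h/2 .
\end{equation}

Let $M_q$ be the kernel of $R_q\otimes\CO_\Gamma\to f^*\CO(q)$ and put
$M=\bigoplus_{j=0}^nM_{d_j}$. A local section of $M$ moves $F$ without
changing $x$ or any of the values $F_j(x)$. It is therefore a log vector
field on $(\CX,\CD)$ along $\Gamma$, and we obtain a map
\[
\xi:M\to N .
\]
At a general point, $\CC\to\BP$ is a submersion by invariance. So the
tangent space to the fiber of $\CX\to\BP$ maps onto $N$. This space is
spanned by $M_x$ and $(F_0,0,\dots,0)$, and the last vector is tangent
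to $\CC$. Hence $\xi\ne0$.

Let $v\in V$ and let $l$ be a linear form vanishing at $x$. The
endomorphism $z\mapsto l(z)v$ of $V$ kills $x$, so invariance also gives
\begin{equation}\label{inv}
\xi(l\,\partial_vF_0,\dots,l\,\partial_vF_n)=0 .
\end{equation}

\subsection{Construction of a scroll}

Let $T'=\bigoplus_{j=0}^nR_{d_j-1}$. Multiplication
$M_1\otimes T'\to M$ is surjective, so $\xi$ induces a nonzero map
\[
\phi:M_1\to N\otimes (T')^* .
\]
Let $I$ be its image and $r$ the rank of $I$. We have $\deg M_1=-h$. The
kernel of $\phi$ lies in a trivial bundle, so its degree is at most $0$.
Since $I$ lies in a sum of copies of $N$, we get
\[
-h\le\deg I\le r\deg N .
\]
This proves \eqref{goal} if $r\ge2$. From now on let $r=1$.

Put $X=f^*\CO(-1)\subset V\otimes\CO_\Gamma$. The kernel of $\phi$ is
the annihilator $\CL^\perp$ of a rank two subbundle
$\CL\subset V\otimes\CO_\Gamma$ containing $X$, and $I=(\CL/X)^*$. The
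fibers of $\CL$ are lines $\ell\subset\BP$ through the points $x$ of
$C$. There are infinitely many of them, because $C$ is not a line.

We may view $\phi$ as a nonzero map
\[
\eta=(\eta_0,\dots,\eta_n):I\otimes N^{-1}\to
\bigoplus_{j=0}^n\Sym^{d_j-1}V\otimes\CO_\Gamma .
\]
At a general point, $\eta(Q)=\xi(l_0Q)$ up to a scalar, where $l_0$ is a
linear form vanishing at $x$ but not on $\ell$. If $l$ vanishes on
$\ell$, then $\xi$ kills all multiples of $l$, and so does $\eta$. Hence
$\eta_j$ takes values in $\Sym^{d_j-1}\CL$. By \eqref{inv},
\begin{equation}\label{jac}
\sum_{j=0}^n\eta_j(\partial_vF_j)=0\quad\text{for all }v\in V .
\end{equation}

Put $a=-\deg\CL$ and $b=-\deg(I\otimes N^{-1})$. Both numbers are
nonnegative, and $\deg(\CL/X)=h-a$. Therefore
\[
\deg N=a+b-h,
\]
and \eqref{goal} is equivalent to the following.

\begin{prop}\label{key}
We have $h\le 2(a+b)$.
\end{prop}

\subsection{Proof of Proposition \ref{key}}

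Suppose first that $\eta_j=0$ for some $j\ge1$. Then $\xi$ vanishes on
$M_{d_j}$. So $\CC$ is generically tangent to the fibers of the vector
bundle projection $\CX\to\CX'$ which forgets $F_j$. Hence $\CC$ is the
preimage of a divisor $\CC'\subset\CX'$, and $\ell$ depends only on $x$
and on the remaining equations.

Fix these equations. Then $C$ is cut out by a general $F_j$ on a
component of a fiber of $\CC'$. Choose a resolution $\Sigma$ of this
surface on which $\ell$ defines a morphism to the Grassmannian. Then
$X\subset\CL$ are bundles on $\Sigma$, and by Bertini's theorem $\Gamma$
is a member of $|d_jH|$, where $H=-c_1(X)$. Since $\CL^*$ is globally
generated,
\[
a-h=d_jH\cdot(c_1(\CL^*)-H)=d_j\,c_2(\CL^*)\ge0,
\]
and we are done.

So we assume that $\eta_1,\dots,\eta_n$ are all nonzero. For $j\ge1$ the
restriction of $F_j$ to $\CL$ vanishes on $X$. Dividing by the equation
of $X$ gives a map
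\[
P_j:\CL/X\to\Sym^{d_j-1}\CL^* .
\]
Some $P_j$ is nonzero, since $S$ contains no line. If $\CL$ is
semistable, then so are its symmetric powers. Using $P_j$ and $\eta_j$
for this index, we find
\[
h-a\le (d_j-1)a/2\le b,
\]
which is more than we need.

Now let $\CL$ be unstable, and let $Y\subset\CL$ be its line subbundle
of maximal degree. Write
\[
\deg Y=-\alpha,\qquad \deg(\CL/Y)=-\alpha-\gamma .
\]
Then $\alpha\ge0$, $\gamma>0$ and $a=2\alpha+\gamma\ge\gamma$. If $X=Y$,
then $h=\alpha\le a$. So we assume that the point $y\in\ell$ defined by
$Y$ is in general different from $x$.

For $j\ge1$, let $m_j$ be the order of vanishing of $F_j|_\ell$ at $y$,
at a general point of $\Gamma$; here $m_j=\infty$ if $F_j|_\ell=0$. Let
$s_j$ be the least integer $s\ge0$ such that $\eta_j$ takes values in
$Y^{d_j-1-s}\cdot\Sym^s\CL$. The filtration of $\Sym^q\CL$ defined by
$Y$ has graded pieces $Y^{q-s}\otimes(\CL/Y)^s$, of degree
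$-q\alpha-s\gamma$. The leading terms of $\eta_j$ and $P_j$ are nonzero
maps of line bundles, so
\begin{align}
b&\ge(d_j-1)\alpha+s_j\gamma,\label{lower}\\
h-a&\le(d_j-1)\alpha+m_j\gamma\qquad\text{if }m_j<\infty .\label{upper}
\end{align}
Let $m=\min_j m_j$, which is finite. The two inequalities give
\begin{equation}\label{both}
h\le a+b+m\gamma .
\end{equation}
This settles the case $m=0$.

Let $m\ge1$, so that $y\in S$. We claim that some $s_j$ is positive.
Otherwise each $\eta_j$ with $j\ge1$ is a nonzero multiple of
$y^{d_j-1}$, and \eqref{jac} reads
\[
\eta_0F_0+\sum_{j=1}^n c_j\,dF_j(y)=0,\qquad c_j\ne0 .
\]
If $\eta_0=0$, then $S$ is singular at $y$. If $\eta_0\ne0$, evaluating
at $y$ and using Euler's formula shows that $y\in D$, and then $D$ is
singular at $y$. Both are impossible, and the claim follows.

Thus $b\ge\gamma$ by \eqref{lower}. Since also $a\ge\gamma$, the
inequality \eqref{both} proves the proposition when $m\le2$.

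\subsection{Rulings with high contact}

It remains to treat $m\ge3$. For fixed points $x\ne y$, requiring
$F_j|_\ell$ to vanish at $x$ and to order $m_j$ at $y$ imposes
$\min(m_j,d_j)+1$ conditions on $F_j$. The pairs $(x,y)$ depend on
$2n+4$ parameters, and our general $F$ admits infinitely many such
pairs. Hence
\[
\sum_{j=1}^n\bigl(\min(m_j,d_j)+1\bigr)\le 2n+3 .
\]
A summand is $3$ if $d_j=2$ and is at least $4$ otherwise. The $d_j$ are
not all equal to $2$, for then $\ell$ would lie in $S$. So there are
only two possibilities:
\[
n=1,\ m_1\in\{3,4\},\qquad\text{or}\qquad n=2,\ d_1=2,\ m_2=3 .
\]

If $m_n\le2s_n+1$, then \eqref{lower} and \eqref{upper} for $j=n$ give
$h-a\le2b+\gamma\le2b+a$, as required. As some $s_j$ is positive, the
cases left are
\begin{enumerate}
\item[(A)] $n=1$, $m_1=4$, $s_1=1$;
\item[(B)] $n=2$, $d_1=2$, $m_2=3$, $s_1=1$, $s_2=0$.
\end{enumerate}
We show that neither occurs.

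In both cases $s_j\le1$ and $m_j\ge3$, so $\eta_j(\partial_xF_j)=0$ for
all $j\ge1$. Taking $v=x$ in \eqref{jac}, we get $\eta_0F_0(x)=0$ and
hence $\eta_0=0$. Also $\eta_1=y^{d_1-2}u$ for a point $u\in\ell$
different from $y$. Choose coordinates $z_i$ in which $y$ and $u$ are
the basis vectors with indices $0$ and $1$.

In case (A), the contact condition and \eqref{jac} force the
coefficients of the six monomials
\[
z_0^{d-i}z_1^i\quad(0\le i\le3),\qquad
z_0^{d-2}z_1z_2,\qquad z_0^{d-2}z_1z_3
\]
in $F_1$ to vanish. The pairs $(y,u)$ depend on six parameters, so a
general $F$ admits only finitely many of them. This is absurd, since
there are infinitely many rulings $\ell$.

In case (B), the equality $F_1|_\ell=0$ imposes three conditions, and so
does $m_2\ge3$. By \eqref{jac}, the vector of coefficients of $z_1z_i$
in $F_1$ is proportional to the vector of coefficients of
$z_0^{d_2-1}z_i$ in $F_2$, where $i=2,3,4$. This imposes two further
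conditions. We have found eight conditions, and the pairs $(y,u)$ in
$\BP^4$ depend on eight parameters. We reach the same contradiction.

This completes the proof of Proposition \ref{key} and of Theorem
\ref{t1}. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}

In this section $d\ge n+4$ and there is no boundary. By the
Noether--Lefschetz theorem \cite{De}, $\Pic S$ is generated by
$\CO_S(1)$. So a curve $C\subset S$ is cut out by a form $Q$, say of
degree $k$. Put $\delta=p_a(C)-g(C)$. Adjunction and Corollary \ref{c2}
give
\begin{equation}\label{adj}
E(C)=k(k+1)e-2\delta\ge ke/2 .
\end{equation}
We have to improve this for $k\le3$.

\subsection{A bound for the conductor}

\begin{lem}\label{cond}
Let $c_k=\binom{n+2+k}{k}-1$.
\begin{enumerate}
\item If $k=1$, then $\delta\le n+2$.
\item If $k\ge2$ and $d_1\ge c_k$, then $\delta\le(k-1)^2e+c_k$.
\end{enumerate}
\end{lem}

\begin{proof}
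Since $S$ is very general, we may take $(F_1,\dots,F_n,Q)$ to be a
general member of a family with constant $k$ and $\delta$ whose base
dominates $\bigoplus_{j\ge1}R_{d_j}$. By generic smoothness, every first
order variation $(\dot F_j)$ is accompanied by a variation
$\dot Q\in R_k$ and by a deformation of the normalization map of $C$.

Let $Z\subset C$ be the subscheme defined by the conductor. It has
length $\delta$. Work in an affine chart of $\BP$ containing $Z$, and
regard $R_q$ as the space of polynomials of degree at most $q$. Write
$R_q|_Z$ for its image in $\CO_Z$.

Near a point of $Z$, complete $F_1,\dots,F_n$ to a system of analytic
coordinates by two functions $s,t$, and put
$\lambda_j=\partial Q/\partial F_j$. The derivatives $Q_s$ and $Q_t$ lie
in the conductor, which is an ideal in the normalization (see
\cite{DH}). Differentiating $F_j=Q=0$ along the deformation, we get on
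the normalization
\[
\dot Q-\sum_j\lambda_j\dot F_j=-Q_s\dot s-Q_t\dot t .
\]
Hence the left side vanishes on $Z$. Since the $\dot F_j$ are arbitrary,
\begin{equation}\label{incl}
\sum_{j=1}^n\lambda_j\cdot R_{d_j}|_Z\subset R_k|_Z .
\end{equation}
The right side has dimension at most $c_k$, because $Q$ vanishes on $Z$.
Moreover $dQ=\sum\lambda_j\,dF_j$ along $Z$. So the ideal
$J=(\lambda_1,\dots,\lambda_n)\subset\CO_Z$ contains the partial
derivatives of $Q$ in the affine coordinates. By Euler's formula it
contains all the homogeneous ones.

Let $k=1$. Then $J=\CO_Z$, so a general linear combination $\lambda$ of
the $\lambda_j$ is a unit. By \eqref{incl},
$\lambda\cdot R_2|_Z\subset R_1|_Z$. Comparing dimensions, we see that
$R_2|_Z=R_1|_Z$. Hence $R_q|_Z=R_1|_Z$ for all $q\ge1$, that is,
$R_1|_Z=\CO_Z$. This gives $\delta\le c_1=n+2$.

Let $k\ge2$. The subspaces $J_q=\sum_j\lambda_j\cdot R_q|_Z$, with
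$q\ge0$, increase strictly until they reach $J$. If $J_{d_1}\ne J$, then
$\dim J_{d_1}\ge d_1+1>c_k$, contrary to \eqref{incl}. So $J=J_{d_1}$
and $\dim J\le c_k$.

The common zeros of the partial derivatives of $Q$ on $S$ are singular
points of $C$, and so are finite in number. Two general linear
combinations of these derivatives therefore cut out a finite subscheme
of $S$ of length $(k-1)^2e$. Hence $\dim\CO_Z/J\le(k-1)^2e$, and (2)
follows.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

If $k\ge2$, then $E(C)\ge e$ by \eqref{adj}. If $k=1$, Lemma \ref{cond}
gives
\begin{equation}\label{hyp}
E(C)=2e-2\delta\ge2e-2n-4 .
\end{equation}
This is at least $e$ when $e\ge2n+4$. Now $e\ge8$ for $n=2$, $e\ge12$
for $n=3$, and $e\ge2^n\ge2n+4$ for $n\ge4$. So only the quintic is
left. There $E(C)=10-2\delta$ with $\delta\le3$. This exceeds $5$ unless
$\delta=3$, in which case $g(C)=3$ and $E(C)=4>\frac23\cdot5$. \qed

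\subsection{Proof of Theorem \ref{t3}}

If $k\ge4$, then $E(C)\ge2e$ by \eqref{adj}. If $k=2$ or $3$, then
$c_k\le d_1\le e$, and Lemma \ref{cond} gives
\[
E(C)\ge\bigl(k(k+1)-2(k-1)^2\bigr)e-2c_k=4e-2c_k\ge2e .
\]
Together with \eqref{hyp}, this proves \eqref{t3:e} and identifies the
curves which give equality.

To see that they exist, fix a hyperplane $H$ and $n+2$ points $p_i$
spanning it. General forms $F_1,\dots,F_{n-1}$ vanishing at these points
define a smooth threefold $W$ with $W\cap H$ smooth. Consider the forms
of degree $d_n$ whose restriction to $W\cap H$ is singular at every
$p_i$. Since $d_n\ge20$, they have no other base points, and their
$2$-jets at the $p_i$ are subject to no other conditions. By Bertini's
theorem, a general such form cuts out a smooth surface $S_0\subset W$
such that $S_0\cap H$ has nodes at the $p_i$ and is smooth elsewhere.

For a nearby surface and a nearby linear form, the restriction of the
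form to the surface has a unique critical point near each $p_i$ in a
fixed affine chart. A variation $\dot H$ of the form changes the $n+2$
critical values, to first order, by $\dot H(p_i)$. These values are
arbitrary, as the $p_i$ are linearly independent. By the implicit
function theorem, every surface near $S_0$ has a hyperplane section
whose singularities are exactly $n+2$ nodes. This is a constructible
condition, so it holds for a very general $S$. The section is
irreducible because it generates $\Pic S$. \qed

\end{document}
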